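\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}

\newcommand{\CDH}{\textsf{CDH}}
\newcommand{\US}{\textsf{US}}
\newcommand{\IIA}{\textsf{IIA}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title[A \CDH\ space of uncountable $\pi$-weight]{A countable dense homogeneous space of uncountable $\pi$-weight exists in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54G20, 54A35, 46A03, Secondary: 54C35, 22A05, 60C05}
\keywords{Countable dense homogeneity; $\pi$-weight; topological vector space; Invariant Ideal Axiom; random permutation; $C_p(X)$ space; $\gamma$-set}

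\begin{abstract}
We prove in ZFC that, for every separable space $Y$, the power $Y^{\cc}$ has a dense subspace which is countable dense homogeneous. In particular, there is a countable dense homogeneous space of $\pi$-weight $\cc$. We show that ZFC cannot provide a linear example: consistently, all countable dense homogeneous topological vector spaces are metrizable. For a separable metrizable $X$, we prove that the countable dense subspaces of $C_p(X)$ are all homeomorphic exactly when $X$ is a $\gamma$-set, which settles a question of Dobrowolski, Krupski and Marciszewski. We also show that a nondiscrete countable $X$ with $C_p(X)$ countable dense homogeneous exists if and only if there is a nonmeager $P$-filter.
\end{abstract}

\maketitle

\section{Introduction}
All spaces are assumed to be Tikhonov.

A separable space $X$ is \emph{countable dense homogeneous} (\CDH) if its homeomorphism group acts transitively on the family of its countable dense subsets. It is \emph{uniquely separable} (\US) if these subsets are merely homeomorphic to one another. The \emph{$\pi$-weight} of $X$ is the least size of a family of nonempty open sets such that each nonempty open set contains one of them. A separable topological group has countable $\pi$-weight precisely when it is metrizable.

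The classical \CDH\ spaces are Polish, and much of the recent work asks how far from that class one can get without additional axioms; see the survey \cite{HvM}. There are ZFC examples of a non-Polish \CDH\ set of reals \cite{FHR}, of a non-metrizable \CDH\ compactum \cite{HHM}, and of a non-Polish metrizable \CDH\ group \cite{AMZ}. These spaces, like the Sorgenfrey line, have countable $\pi$-weight. The earlier examples of uncountable $\pi$-weight that we know of all need set-theoretic assumptions. The basic ones are the uncountable powers $\{0,1\}^\lambda$ and $\R^\lambda$, which are \CDH\ if and only if $\lambda$ is smaller than the pseudointersection number $\mathfrak p$ (see \cite{SZ}, \cite{HZA}, \cite{HG}, and \cite{MS} for more general products).

The main purpose of this paper is to decide whether such assumptions are needed, both for arbitrary spaces and for topological vector spaces. The two answers are opposite.

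For arbitrary spaces they are not needed. We prove that $\{0,1\}^\cc$, $\R^\cc$, and indeed the $\cc$-th power of any separable space, contain dense \CDH\ subspaces, cf.\ Theorem \ref{main}. The proof does not use the back-and-forth method. We build a free group of $\cc$ permutations of a set, and these permutations generate the topology. Each new permutation has to be generic over its predecessors. Ordinarily this would call for a form of Martin's Axiom. We replace the axiom by a counting argument for random permutations, which shows that each requirement excludes only countably many out of $\cc$ candidates.

For vector spaces they are needed. Dobrowolski, Krupski and Marciszewski \cite{DKM} proved that \CDH\ topological vector spaces are Baire spaces, and asked for a non-Polish example in ZFC \cite[Question 1.2]{DKM}. We show that the non-metrizable version of this question has a negative answer. Under the Invariant Ideal Axiom of Hru\v s\'ak and Shibakov \cite{HS}, every \US\ topological group with a nontrivial convergent sequence is metrizable, cf.\ Theorem \ref{iia}. Hence the existence of a non-metrizable \CDH\ topological vector space is independent of ZFC.

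The last section concerns the spaces $C_p(X)$ of continuous real functions with the pointwise topology. Theorem \ref{gamma} determines the separable metrizable $X$ for which $C_p(X)$ is \US, and so answers \cite[Question 5.17]{DKM}. Theorem \ref{pfilter} shows that, for countable $X$, the nonmeager $P$-filter used by Hern\'andez-Guti\'errez \cite{HG} to obtain a nontrivial \CDH\ space $C_p(X)$ cannot be dispensed with. We do not decide whether such filters exist in ZFC. Our results also leave the following case open.

\begin{que}
Is there in ZFC a non-metrizable \CDH\ topological group?
\end{que}

\section{Dense \CDH\ subspaces of Cartesian powers}

Our main result is the following.

\begin{thm}\label{main}
Let $Y$ be a separable space with at least two points, and let $\omega_1\le\kappa\le\cc$. Then $Y^\cc$ has a dense \CDH\ subspace of cardinality $\kappa$ in which every compact set is finite.
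\end{thm}

A regular space and its dense subspaces have the same $\pi$-weight. Taking $Y=\{0,1\}$ we get

\begin{cor}
There is a zero-dimensional \CDH\ space of $\pi$-weight $\cc$ which has no isolated points and no nontrivial convergent sequences.
\end{cor}

In the proof we attach densities to countable sets. A set which is of positive density in every nonempty open set will be moved to a standard position. Every other countable set will be prevented from being dense. The idea of ruling out unwanted dense sets by altering an independent family comes from the $\mathcal D$-forced spaces of Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS}. We need some notation and three lemmas.

\subsection*{Densities}
Let $\N=\{1,2,\dots\}$ and $I_n=\N\cap[2^n,2^{n+1})$. We call $I_n$ the $n$-th \emph{level}. By Zorn's lemma, fix a filter $\mathcal F$ on $\omega$ which is maximal among the filters containing the cofinite sets and closed under the shifts $L\mapsto (L+j)\cap\omega$, $j\in\Z$. Fix an ultrafilter $\mathcal U\supseteq\mathcal F$. Then
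\begin{equation}\label{rec}
\text{for every $L\in\mathcal U$ there is $r$ such that $(L+[-r,r])\cap\omega\in\mathcal F$.}
\end{equation}
Otherwise the complements of the sets $L+[-r,r]$ would generate, together with $\mathcal F$, a shift-invariant filter, and maximality would give $\omega\setminus L\in\mathcal F$.

For $j\in\Z$ we define a finitely additive probability measure on all subsets of $\N$ by
$$d_j(A)=\lim_{n\to\mathcal U}\frac{|A\cap I_{n+j}|}{|I_{n+j}|}.$$
For $a\in\omega$, let $P_a$ be the set of odd multiples of $2^a$. These sets partition $\N$, and $d_j(P_a)=2^{-a-1}$ for all $j$.

\subsection*{Tests}
Suppose that a permutation $\rho_\tau$ of $I_n$ is given for every $n$ and every binary word $\tau$ of length $n$. For $t\in2^\omega$, let $\rho_t$ be the permutation of $\N$ which equals $\rho_{t|n}$ on $I_n$. We write $\rho_{t,s}$ for $\rho_{t\oplus s}$, where $t\oplus s\in 2^\omega$ is obtained by interleaving $t$ and $s$.

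A \emph{simple map} with \emph{shift} $e\in\Z$ is a strictly increasing partial map from $\N$ to $\N$ which sends points of $I_n$ to points of $I_{n+e}$, for every $n$. An \emph{elementary map} is a finite composition of simple maps and maps $\rho_t^{\pm1}$. It always comes with a fixed such presentation, and its shift is the sum of the shifts of its simple factors. Elementary maps are injective, and they are closed under composition, inversion and restriction. If $\varphi$ is elementary with shift $e$, then
\begin{equation}\label{scale}
d_{j+e}(\varphi[A])=2^{-e}d_j(A)\quad\text{for } A\subseteq\dom\varphi .
\end{equation}

A \emph{test} consists of a finite rooted tree $V$ and the following data. Each $v\in V$ has an integer $j_v$ and a set $A_v\subseteq\N$. Each child $w$ of a vertex $v$ has an elementary map $\varphi_w$ with shift $j_w-j_v$, defined on all of $A_v$, and a \emph{letter} $(s_w,\varepsilon_w)\in2^\omega\times\{1,-1\}$. We call $s_w$ a \emph{label}. We require that, for all $x\in A_v$:
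\begin{enumerate}[(T1)]
\item $\varphi_w(x)\ne\varphi_{w'}(x)$ if $w\neq w'$ are children of $v$ with the same letter;
\item $\varphi_w(x)\ne x$ if $v$ is not the root and $w$ is a child of $v$ with letter $(s_v,-\varepsilon_v)$.
\end{enumerate}
Let $o$ be the root. Given $t\in 2^\omega$ and $x\in\N$, put
$$x_o=x,\qquad x_w=\rho_{t,s_w}^{\varepsilon_w}(\varphi_w(x_v))\quad\text{for a child $w$ of $v$}.$$
We say that $x$ is \emph{$t$-accepted} if every $x_v$ is defined and belongs to $A_v$. We say that $t$ \emph{passes} the test if
$$d_{j_o}(\{x: x\text{ is $t$-accepted}\})=\prod_{v\in V}d_{j_v}(A_v).$$

\begin{lem}\label{tests}
The permutations $\rho_\tau$ can be chosen so that each test is passed by all but countably many $t\in2^\omega$.
\end{lem}

Note that the sets and maps in a test may depend on the permutations $\rho_\tau$. We prove this lemma in Section \ref{random}. For the rest of this section we fix such a choice.

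\subsection*{Admissible maps}
Let $X=\kappa\times\N$. The sets $C_i=\{i\}\times\N$ are the \emph{columns} of $X$. For $A\subseteq X$ put $d_{i,j}(A)=d_j(\{x:(i,x)\in A\})$. We call $A$ \emph{null} if all these numbers vanish, and \emph{positive} otherwise. Every infinite set has a countably infinite null subset: take at most one point from each level of each column.

A countable disjoint family $(A_k)$ of subsets of $A$ \emph{exhausts} $A$ if $\sum_kd_{i,j}(A_k)=d_{i,j}(A)$ for all $i,j$. In that case $(A_k\cap B)$ exhausts $B$ for every $B\subseteq A$. Consequently, the common refinement of finitely many families exhausting $A$ again exhausts $A$.

A \emph{brick} is a map $(i,x)\mapsto(i',\varphi(x))$, where $i,i'$ are fixed and $\varphi$ is elementary. A partial injection $f$ from $X$ to $X$ is \emph{admissible} if each set $C_i\cap\dom f$ is exhausted by domains of bricks contained in $f$, and the same holds for $f^{-1}$. By \eqref{scale} and the preceding paragraph, admissible maps send null sets to null sets and are closed under inversion, restriction and composition. The union of two admissible maps with disjoint domains and disjoint ranges is admissible. So is every bijection between null sets.

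\begin{lem}\label{equi}
Between any two countable positive subsets of $X$ there is an admissible bijection.
\end{lem}
\begin{proof}
Write $A\sim B$ if there is an admissible bijection of $A$ onto $B$. Any two columns are equivalent. A positive set $A$ has a countably infinite null subset, so
\begin{equation}\label{absorb}
A\sim A\cup Z\quad\text{for every countable null set $Z$.}
\end{equation}

First let $A$ be a positive subset of a column, which we identify with $\N$. For some $\epsilon>0$, a shift of the set $L=\{m:|A\cap I_m|>\epsilon2^m\}$ belongs to $\mathcal U$. By \eqref{rec}, $M=(L+[-r,r])\cap\omega\in\mathcal F$ for some $r$. Take $s\in\omega$ with $\epsilon2^s\ge2r+1$. Let $T=\{n\in\omega:n+s+r\in M\}$, and for $n\in T$ pick $m(n)\in L\cap[n+s,n+s+2r]$. Each $m\in L$ is picked at most $2r+1$ times, and $|A\cap I_m|\ge(2r+1)2^{m-s}$. Hence the levels $I_n$, $n\in T$, can be mapped increasingly into the sets $A\cap I_{m(n)}$ with pairwise disjoint images. The resulting injection is a union of at most $2r+1$ simple maps. The complement of its domain is null, because all shifts of $T$ are in $\mathcal F$. By \eqref{absorb} we obtain an admissible injection $f:\N\to A$. The Cantor--Bernstein argument now gives a bijection $\N\to A$ which is the union of a restriction of $f$ and a restriction of the identity. Thus $A\sim C_0$.

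Now let $A$ be any countable positive set. By \eqref{absorb} we may assume that its nonempty intersections $A_k$ with the columns are all positive. Grouping the sets $P_a$, we partition $C_0$ into equally many positive sets $B_k$ which exhaust $C_0$. The union of admissible bijections $B_k\to A_k$ is admissible, so $A\sim C_0$.
\end{proof}

\subsection*{Adding a generator}
Fix a dense subset $\{q_a:a\in\omega\}$ of $Y$ with $q_0\ne q_1$; repetitions are allowed. Define $u:X\to Y$ by $u(i,x)=q_a$ for $x\in P_a$.

Let $J\subseteq\kappa$, and let a group $G$ act on $J\times\N$ by admissible permutations. A \emph{$G$-pattern} is a finite partial function $p$ from $G$ to the nonempty open subsets of $Y$. We put
$$U_p=\{x\in J\times\N: u(gx)\in p(g)\text{ for all }g\in\dom p\}.$$
We call the action \emph{independent} if
\begin{enumerate}[(a)]
\item every $g\in G\setminus\{1\}$ has a null set of fixed points;
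\item $U_p\cap C_i$ is positive for every $G$-pattern $p$ and every $i\in J$.
\end{enumerate}

Let $\sigma$ be the involution of $\N$ which exchanges $x$ and $2^kx$ for all $k\ge1$ and $x\in P_{k^2}$, and fixes the other points. Each $\sigma|P_a$ is simple, and every integer is the shift of one of these maps. Given pairwise distinct labels $s(i,0),s(i,1)\in2^\omega$, $i\in J$, we define admissible permutations of $J\times\N$ by
\begin{equation}\label{pi}
\pi_t(i,x)=\bigl(i,\ \rho_{t,s(i,1)}\,\sigma\,\rho_{t,s(i,0)}(x)\bigr),\qquad t\in2^\omega .
\end{equation}

\begin{lem}\label{step}
Suppose that $|J|<\cc$, $|G|<\cc$, and the action of $G$ on $J\times\N$ is independent. Let $b$ be an admissible permutation of $J\times\N$ such that $b[U_p]\cap C_i$ is positive for every $G$-pattern $p$ and every $i\in J$. Then, for some $t\in 2^\omega$, the action of the free product $G*\Z$ in which the generator $h$ of $\Z$ acts as $\pi_tb$ is independent.
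\end{lem}
\begin{proof}
\emph{Choice of $t$.} For each column and each of the maps $g$, $bg$, $gb^{-1}$, $bgb^{-1}$, where $g\in G$, fix a countable family of bricks contained in that map whose domains exhaust the column. Let $\mathcal E$ consist of the elementary maps of these bricks, the maps $\sigma|P_a$, and the identity. Let $\mathcal A$ be the algebra of subsets of $\N$ generated by the sets
$$\varphi^{-1}[P_a],\qquad \varphi^{-1}[R],\qquad \{x:\varphi(x)=\psi(x)\},$$
where $\varphi,\psi\in\mathcal E$ and $R$ is a residue class, possibly $\N$ itself. There are fewer than $\cc$ tests with maps in $\mathcal E$, sets in $\mathcal A$, and labels among the $s(i,0),s(i,1)$. By Lemma \ref{tests}, some $t$ passes all of them. We put $\pi=\pi_t$.

\emph{Words.} Let $W$ consist of the empty word $o$ and the reduced words
$$h^{\varepsilon_m}g_m\cdots h^{\varepsilon_1}g_1,\qquad g_l\in G,\quad \varepsilon_l=\pm1.$$
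Here reduced means that $g_{l+1}\ne1$ whenever $\varepsilon_{l+1}=-\varepsilon_l$. We regard $W$ as a tree, in which $w=h^\varepsilon gv$ is a child of $v$ and has \emph{sign} $\varepsilon$. Each element of $G*\Z$ is uniquely of the form $gv$ with $g\in G$ and $v\in W$.

Let $\beta_v=b^{-1}$ if $v$ has sign $-1$, and let $\beta_v$ be the identity otherwise. For $x\in J\times\N$ put $y_v=\beta_v^{-1}(vx)$. Then $y_o=x$, and for a child $w=h^\varepsilon gv$ of $v$ we have
$$y_w=\pi^\varepsilon(f_w(y_v)),\quad\text{where}\quad
f_w=\begin{cases}bg\beta_v&\text{if }\varepsilon=1,\\ g\beta_v&\text{if }\varepsilon=-1.\end{cases}$$
Condition (a) for $G$ implies that each of the following inequalities holds for all $y$ outside a null set:
\begin{enumerate}[(i)]
\item $f_w(y)\ne f_{w'}(y)$, if $w\neq w'$ are children of $v$ with the same sign;
\item $f_w(y)\ne y$, if $v\ne o$ and $w$ is a child of $v$ of the opposite sign.
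\end{enumerate}
Indeed, in case (ii) the map $f_w$ is $g$ or $bgb^{-1}$, with $g\ne1$.

\emph{Routes.} Fix a finite subtree $V$ of $W$ containing $o$. Call a set $B=\{i\}\times A$, where $A\in\mathcal A$, \emph{good for} $v\in V$ if, for the children $w$ of $v$ in $V$, each $f_w|B$ is a restriction of one of the fixed bricks, and (i), (ii) hold at every point of $B$. Taking common refinements and deleting null sets, we see that each column is exhausted by sets good for $v$. Given finitely many $g\in G$, we can also require that on each of these sets $g\beta_v$ is a restriction of a fixed brick and $u\circ g\beta_v$ is constant.

A \emph{route} assigns to each $v\in V$ a pair $(i_v,j_v)\in J\times\Z$ and a set $B_v\subseteq C_{i_v}$ good for $v$, and to each $w\ne o$ a number $a_w\in\omega$. For a child $w$ of $v$ we require that the brick $f_w|B_v$ go into $C_{i_w}$, and that its shift and the shift of $\sigma|P_{a_w}$ add up to $j_w-j_v$. A point $x$ \emph{follows} the route if $y_v\in B_v$ for all $v\in V$ and, for each $w\ne o$, the number to which $\sigma$ is applied in the computation of $y_w$ lies in $P_{a_w}$.

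A route determines a test. Each $v\in V$ gets the integer $j_v$ and the set $B_v$, viewed as a subset of $\N$. Between $v$ and its child $w$ we insert a new vertex $w^*$, with the set $P_{a_w}$ and the elementary map of the brick $f_w|B_v$; its integer is $j_v$ plus the shift of that brick. The vertex $w$ gets the map $\sigma|P_{a_w}$. The letters of $w^*$ and $w$ are, respectively,
$$(s(i_w,0),1),\ (s(i_w,1),1)\qquad\text{or}\qquad(s(i_w,1),-1),\ (s(i_w,0),-1),$$
according as the sign of $w$ is $1$ or $-1$. Since the labels are pairwise distinct, (T1) and (T2) only compare points in the same column, and they follow from (i) and (ii). As $t$ passes this test,
\begin{equation}\label{route}
d_{i_o,j_o}(\{x:x\text{ follows the route}\})=\prod_{v\in V}d_{i_v,j_v}(B_v)\prod_{w\in V\setminus\{o\}}2^{-a_w-1}.
\end{equation}

\emph{Proof of} (b). A $(G*\Z)$-pattern $p$ is given by a finite subtree $V$ and $G$-patterns $p_v$, $v\in V$, so that $x\in U_p$ if and only if $y_v\in\beta_v^{-1}[U_{p_v}]$ for all $v\in V$. By our assumptions, each set $\beta_v^{-1}[U_{p_v}]$ is positive in every column.

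Starting with an arbitrary $i_o\in J$, we construct a route. Suppose $i_v$ is known. Exhaust $C_{i_v}$ by good sets on which the maps $u\circ g\beta_v$, $g\in\dom p_v$, are constant. One of these sets, $B_v$, has positive intersection with $\beta_v^{-1}[U_{p_v}]$, and hence is contained in it. Choose $j_v$ with $d_{i_v,j_v}(B_v)>0$. The set $B_v$ determines $i_w$ for the children $w$ of $v$. At the end we choose the numbers $a_w$ so that the shifts match, which is possible by the choice of $\sigma$. The points following this route lie in $U_p\cap C_{i_o}$, and by \eqref{route} they form a positive set.

\emph{Proof of} (a). It suffices to consider an element $gv$ with $v\ne o$. Its fixed points are the $x$ with $g\beta_v(y_v)=x$. Let $V$ be the path from $o$ to $v$. For each vertex of $V$ and each column fix an exhausting family of good sets. At the vertex $v$ choose it so that $g\beta_v$ is a restriction of a fixed brick on each of its members.

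Fix $(i_o,j_o)$, and consider the countably many routes which start with this pair and use only the chosen sets. No point follows two of them. The numbers \eqref{route} add up to $1$, as one sees by summing successively over the choices of $B_v,a_v,\dots,B_o$. So it is enough to show, for a single route, that the fixed points which follow it form a set on which $d_{i_o,j_o}$ vanishes.

Let $\psi$ be the elementary map of the brick $g\beta_v|B_v$, and let $m\in\N$. A fixed point that follows the route also follows, for some residue class $R$ modulo $m$, the route obtained by intersecting $B_o$ with $\{i_o\}\times R$ and $B_v$ with $\{i_v\}\times\psi^{-1}[R]$. By \eqref{route}, the density in question is at most
$$\sum_R d_{j_o}(R)\,d_{j_v}(\psi^{-1}[R])\le\frac1m .$$
Since $m$ was arbitrary, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A \emph{task} is either a countable set $D\subseteq X$, or a function $a:Z\to\omega$ defined on a countable null set $Z\subseteq X$. List the tasks in a sequence of length $\cc$ in which each of them occurs infinitely often. For $\alpha<\cc$ choose disjoint countably infinite sets $K_\alpha,K'_\alpha\subseteq\kappa$ such that $0\in K_\alpha$ and $K_\alpha\times\N$ contains the set $D$ or $Z$ of the $\alpha$-th task. Let $J_\alpha=\bigcup_{\xi\le\alpha}(K_\xi\cup K'_\xi)$, so that $|J_\alpha|<\cc$.

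Let $\Gamma$ be the free group on generators $h_\alpha$, $\alpha<\cc$, and let $\Gamma_\alpha$ be generated by $\{h_\xi:\xi<\alpha\}$. By recursion we let each $h_\alpha$ act as an admissible permutation of $X$ so that
\begin{enumerate}[(1)]
\item the action of $\Gamma_{\alpha+1}$ on $X$ is independent;
\item $h_\alpha$ preserves every column $C_i$ with $i\notin J_\alpha$, and acts on all of them by the same permutation of $\N$.
\end{enumerate}
The trivial group acts independently, and independence is preserved by increasing unions of groups. So at stage $\alpha$ the action of $\Gamma_\alpha$ is independent.

We first define $b$. Suppose that the $\alpha$-th task is a set $D$ such that $D\cap U_p$ is positive for every $\Gamma_\alpha$-pattern $p$. Take a bijection $k\mapsto k'$ of $K_\alpha$ onto $K'_\alpha$. The positive sets $D$ and
$$E_k=(C_k\setminus D)\cup C_{k'},\qquad k\in K_\alpha,$$
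partition $(K_\alpha\cup K'_\alpha)\times\N$. Using Lemma \ref{equi}, map $D$ admissibly onto $C_0$, and map the sets $E_k$ admissibly onto the remaining columns with indices in $K_\alpha\cup K'_\alpha$, one set onto each column. Extend by the identity to a permutation $b$ of $X$. It is admissible, since each column meets at most two sets of the partition. Each $b^{-1}[C_i]$ either equals $D$ or contains a column. Hence $b[U_p]\cap C_i$ is positive for all $i$ and all $\Gamma_\alpha$-patterns $p$. For any other task let $b$ be the identity.

Let $J$ be $J_\alpha$ together with one further element $i^*$ of $\kappa$, if there is one. Choose pairwise distinct labels $s(i,0),s(i,1)$ for $i\in J$, and give every other column the labels of $i^*$. Now \eqref{pi} defines $\pi_t$ on all of $X$. Apply Lemma \ref{step} to the invariant set $J\times\N$, and put $h=\pi_tb$ for the resulting $t$. All columns with indices outside $J_\alpha$ are treated alike, so $h$ satisfies (1) and (2).

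If the task is a set $D$, we put $h_\alpha=h$. Suppose it is a function $a:Z\to\omega$. Choose a null set $R\subseteq C_0\setminus h[Z]$ which meets each $\{0\}\times P_m$ in an infinite set. Let $\theta$ exchange the points $h(z)$, $z\in Z$, with distinct points of $R\cap(\{0\}\times P_{a(z)})$, and fix the other points. Put $h_\alpha=\theta h$. Then
\begin{equation}\label{values}
u(h_\alpha z)=q_{a(z)}\quad\text{for } z\in Z.
\end{equation}
Replacing $h$ by $h_\alpha$ changes the action of each element of $\Gamma_{\alpha+1}$ on a null set only. Thus (1) remains true, and so does (2). This ends the recursion.

Define $e:X\to Y^\Gamma$ by $e(x)=(u(gx))_{g\in\Gamma}$. By \eqref{values} for two-point sets $Z$, the map $e$ is injective, and we give $X$ the topology which makes it an embedding. The sets $U_p$ form a base. By (b), the set $e[C_0]$ is dense in $Y^\Gamma$, which is a copy of $Y^\cc$. Each element of $\Gamma$ acts on $e[X]$ by permuting the coordinates, and so it is a homeomorphism of $X$.

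Let $D$ be a countable dense subset of $X$. We claim that $D\cap U_p$ is positive for every $\Gamma$-pattern $p$. Suppose that $Z=D\cap U_p$ is null. There is $\alpha$ such that $h_\alpha\notin\dom p$ and the $\alpha$-th task is the zero function on $Z$. Extend $p$ to $p'$ by $p'(h_\alpha)=Y\setminus\{q_0\}$. The open set $U_{p'}$ is nonempty by (b), and it misses $D$ by \eqref{values}. This contradiction proves the claim. Therefore, at a stage $\alpha$ whose task is $D$, we had $b[D]=C_0$. As $\pi_t$ preserves the columns, $h_\alpha[D]=C_0$. Hence $X$ is \CDH.

Finally, suppose that $K\subseteq X$ is compact and infinite. Take a countably infinite null set $Z\subseteq K$. By \eqref{values}, disjoint subsets of $Z$ have disjoint closures. So distinct ultrafilters on $Z$ have distinct limits in $K$, which gives $|K|\ge2^\cc>|X|$, a contradiction.
\end{proof}

\section{Random permutations}\label{random}

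This section contains the proof of Lemma \ref{tests}. Its first two steps are familiar. They are the asymptotic freeness of random permutations \cite{Ni} and the concentration of measure on symmetric groups \cite{Mau}, in the form in which they are used for free products of sofic actions, cf.\ \cite{CD}, \cite{DKP}. The additional point is that on levels of size about $N$ there are only $e^{O(N)}$ tests of a given size. This is why simple maps were required to be increasing.

\begin{proof}[Proof of Lemma \ref{tests}]
Choose the permutations $\rho_\tau$ independently and uniformly at random.

A test has \emph{size at most $k$} if it has at most $k$ vertices, each $\varphi_w$ has at most $k$ factors, and the integers $j_v$, as well as their translates by the partial sums of the shifts of the factors of $\varphi_w$ for the children $w$ of $v$, lie in $[-k,k]$. The computation which starts in $I_{n+j_o}$ then visits only the levels from $n-k$ to $n+k$.

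For $n>k$, the \emph{$n$-description} of such a test records the tree, the integers $j_v$ and $\varepsilon_w$, the types and shifts of the factors, and:
\begin{itemize}
\item the sets $A_v\cap I_{n+j_v}$;
\item the domain and the range of each simple factor, restricted to the level at which it is applied;
\item the first $n+k$ digits of each label $s_w$, and of the index $r\in2^\omega$ of each factor $\rho_r^{\pm1}$.
\end{itemize}
We call these indices $r$, and the permutations named by their initial segments, \emph{old}. A description consists of $O(k^2)$ subsets of levels, $O(k^2)$ words of length $n+k$, and a bounded amount of other data. Hence the number of formally possible $n$-descriptions is at most $\exp(C2^n)$, where $C$ depends only on $k$.

A strictly increasing map is determined by its domain and range. So a description and its old permutations determine the maps $\varphi_w$ on the relevant levels. Call the description \emph{valid} if these maps are defined on the sets $A_v\cap I_{n+j_v}$ and satisfy (T1) and (T2) there. This event depends only on the old permutations. Put
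$$p=\prod_{v}\frac{|A_v\cap I_{n+j_v}|}{|I_{n+j_v}|}.$$
Let $S_t$ be the proportion of $t$-accepted points in $I_{n+j_o}$. It depends on $t$ only through $t|(n+k)$.

We say that $t_1,\dots,t_K$ are \emph{separated} for the description if the words $(t_l\oplus s)|(n-k)$, where $l\le K$ and $s$ runs over the distinct labels, are pairwise distinct and are not initial segments of old indices. In this case the permutations $\rho_{(t_l\oplus s_w)|(n+j_w)}$ are different from the old ones, and different values of $l$ use disjoint sets of them. We call them \emph{new}.

Fix a description and separated $t_1,\dots,t_K$. Condition on values of the old permutations which make the description valid. The variables $S_{t_l}$ are then independent. Let $t$ be one of the $t_l$. In the next two steps all constants may depend on $k$, but not on $n$ or the description.

\emph{Step 1: $\mathbb E S_t=p+O(2^{-n})$.} Choose $x_o\in I_{n+j_o}$ uniformly. Reveal the points $x_w$ one at a time, parents before children, and stop as soon as some $x_v\notin A_v$. Let $w$ be a child of $v$. The value of $x_w$ is dictated by the values of the new permutations revealed so far only in two cases:
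\begin{itemize}
\item $\varphi_w(x_v)=\varphi_{w'}(x_{v'})$ for an earlier vertex $w'$, with parent $v'$, which has the same letter as $w$;
\item $\varphi_w(x_v)=x_{w'}$ for an earlier vertex $w'$ with letter $(s_w,-\varepsilon_w)$.
\end{itemize}
Otherwise $x_w$ is uniformly distributed on $I_{n+j_w}$ with at most $k$ points removed. By (T1) we have $v'\ne v$ in the first case, and by (T2) we have $w'\ne v$ in the second. Thus each of these equations relates, through injective maps, the points at two different vertices. For independent uniform points $z_v\in I_{n+j_v}$ such an equation has probability at most $2^{k-n}$. Consequently the process can be coupled with $(z_v)$ so that, outside an event of probability $O(2^{-n})$, the two agree until the process stops. The probability that $z_v\in A_v$ for all $v$ is $p$, which proves the estimate.

\emph{Step 2: concentration.} Composing one new permutation with a transposition changes two of its values and two values of its inverse. The partial maps $x\mapsto\varphi_w(x_v)$ are injective, so the computation is affected for at most $2k$ starting points $x$. Hence $S_t$ changes by at most $2k2^{k-n}$. Reveal the at most $k2^{n+k}$ values of the new permutations one by one. The conditional distributions corresponding to two outcomes of one step differ by a transposition. So the differences of the associated martingale are bounded by $2k2^{k-n}$. By Azuma's inequality and Step 1, for each $\epsilon>0$ there is $c=c(k,\epsilon)>0$ such that, for all large $n$,
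$$\mathbb P(|S_t-p|>\epsilon)\le\exp(-c2^n).$$

\emph{Step 3: counting.} Choose $K=K(k,\epsilon)$ with $cK>C+1$. Let $\Omega_n$ be the event that, for some valid $n$-description, there are separated $t_1,\dots,t_K$ with $|S_{t_l}-p|>\epsilon$ for every $l$. By conditional independence, for large $n$ we have
$$\mathbb P(\Omega_n)\le\exp(C2^n)\,2^{K(n+k)}\exp(-cK2^n)\le2^{K(n+k)}\exp(-2^n).$$
By the Borel--Cantelli lemma we can fix the permutations $\rho_\tau$ so that, for every $k$ and every rational $\epsilon>0$, only finitely many of the events $\Omega_n$ occur.

Suppose now that uncountably many $t$ fail a test of size at most $k$. For some rational $\epsilon>0$, infinitely many of them fail it with an error greater than $\epsilon$. Among these choose distinct $t_1,\dots,t_K$ so that no $t_l\oplus s_w$ is an old index. For all large $n$, the $n$-description of the test is valid and $t_1,\dots,t_K$ are separated for it. For $\mathcal U$-almost all $n$ we have $|S_{t_l}-p|>\epsilon$ for every $l$. So $\Omega_n$ occurs infinitely often, a contradiction.
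\end{proof}

\section{Consistently, all \CDH\ topological vector spaces are metrizable}

Here we prove that the subspace of $\R^\cc$ given by Theorem \ref{main} cannot, in ZFC, be made linear. We write \IIA\ for the Invariant Ideal Axiom, which is stated below.

\begin{thm}\label{iia}
Assume \IIA. Then every \US\ topological group which contains a nontrivial convergent sequence is metrizable. In particular, every \CDH\ topological vector space is metrizable.
\end{thm}

The axiom \IIA\ is consistent with ZFC \cite{HS}. On the other hand, $\R^{\omega_1}$ is \CDH\ if $\omega_1<\mathfrak p$. So we obtain

\begin{cor}
The existence of a non-metrizable \CDH\ topological vector space is independent of ZFC. So is the existence of an uncountable space $X$ such that $C_p(X)$ is \CDH.
\end{cor}

We recall the notions from \cite{HS}. Ideals live on countable sets and contain all finite sets. An ideal is \emph{$\omega$-hitting} if, given countably many infinite sets, some member of the ideal has infinite intersection with each of them. An ideal $\mathcal I$ is \emph{tame} if there are no set $A\notin\mathcal I$, map $f:A\to\omega$ and $\omega$-hitting ideal $\mathcal J$ on $\omega$ such that $f^{-1}[Z]\in\mathcal I$ for all $Z\in\mathcal J$.

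An ideal $\mathcal I$ on a topological group is \emph{invariant} if it is preserved by translations and inversion. It is \emph{weakly closed} if $A\cup\{x:Cx\setminus A\text{ is finite}\}\in\mathcal I$ whenever $A\in\mathcal I$ and $C$ is an infinite sequence converging to the identity. A countable space is \emph{groomed} if it has no dense set $D$ such that, for every point $x$, the ideal of subsets of $D$ not accumulating at $x$ is $\omega$-hitting.

The axiom \IIA\ says that, for every countable groomed topological group $H$ and every tame, weakly closed, invariant ideal $\mathcal I$ on $H$, one of the following holds:
\begin{enumerate}[(1)]
\item there is a countable $\mathcal S\subseteq\mathcal I$ such that every infinite convergent sequence in $H$ has infinite intersection with a member of $\mathcal S$;
\item there is a countable family $\mathcal H$ of sets not in $\mathcal I$ such that, for every nonempty open $U\subseteq H$, some $A\in\mathcal H$ satisfies $A\setminus U\in\mathcal I$.
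\end{enumerate}

Hru\v s\'ak and Shibakov apply the axiom to the nowhere dense sets to recover the theorem of Hru\v s\'ak and Ramos-Garc\'ia \cite{HR} that separable Fr\'echet--Urysohn groups can all be metrizable. We follow their argument. Our groups are not assumed to be Fr\'echet--Urysohn, and the next lemma takes the place of that property. Its proof adapts the proof of \cite[Lemma 2.5]{DKM}. As in that paper, a space is \emph{sequentially crowded} if each of its points is the limit of a sequence of other points.

\begin{lem}\label{seq}
Let $H$ be a countable space all of whose dense subsets are sequentially crowded. Let $U\subseteq H$ be open, let $x\in U\subseteq\overline A$, and let the sets $N_k$, $k\in\omega$, be nowhere dense. Then $A$ contains an infinite sequence which converges to $x$ and has finite intersection with each $N_k$.
\end{lem}
\begin{proof}
If $y\in U\subseteq\overline B$, then $B$ contains an infinite sequence converging to $y$, because the dense set $B\cup(H\setminus U)\cup\{y\}$ is sequentially crowded. Let $U\setminus\{x\}=\{y_n:n\in\omega\}$, and choose sequences $S_n\subseteq A\setminus(N_0\cup\dots\cup N_n)$ converging to $y_n$. The closure of $\bigcup_nS_n$ contains $U$, so this union contains an infinite sequence $C$ converging to $x$. Since $y_n\ne x$, each $C\cap S_n$ is finite. Hence so is $C\cap N_k\subseteq\bigcup_{n<k}(C\cap S_n)$.
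\end{proof}

\begin{proof}[Proof of Theorem \ref{iia}]
Let $G$ be such a group. Let $H$ be a countable dense subgroup containing a nontrivial convergent sequence and its limit. Then $H$ is sequentially crowded. Since $G$ is \US, so is every dense subset of $H$, and Lemma \ref{seq} applies.

Every dense set $D\subseteq H$ contains an infinite sequence converging to the identity. A set which does not accumulate at the identity has finite intersection with this sequence. Thus $H$ is groomed.

The ideal $\mathcal I$ of nowhere dense subsets of $H$ is invariant. It is weakly closed, because it contains the closures of its members. To check tameness, suppose that $A$, $f$ and $\mathcal J$ are as in the definition, and let $U$ be the interior of $\overline A$. The fibers of $f$ are nowhere dense. By Lemma \ref{seq}, for each $x\in U$ there is a sequence $C_x\subseteq A$ converging to $x$ with $f[C_x]$ infinite. Take $Z\in\mathcal J$ having infinite intersection with every $f[C_x]$. The closure of $f^{-1}[Z]$ contains $U\ne\emptyset$, a contradiction.

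Lemma \ref{seq} also shows that (1) fails. So there is a family $\mathcal H$ as in (2). If $U$ is open and $A\setminus U$ is nowhere dense, then the interior of $\overline A$ is contained in $\overline U$. By regularity, the interiors of the sets $\overline A$, $A\in\mathcal H$, form a countable $\pi$-base of $H$. Therefore $G$ has a countable $\pi$-base $\mathcal P$ as well. The sets $PP^{-1}$, $P\in\mathcal P$, form a base at the identity, and $G$ is metrizable by the Birkhoff--Kakutani theorem.

The last assertion follows because a nonzero topological vector space contains a copy of the real line.
\end{proof}

\section{\US\ and \CDH\ of $C_p(X)$}

An open cover of $X$ is an \emph{$\omega$-cover} if each finite subset of $X$ lies in one of its members. The space $X$ is a \emph{$\gamma$-set} if from each $\omega$-cover one can choose a sequence of sets such that each point of $X$ is in almost all of them. Dobrowolski, Krupski and Marciszewski asked whether $C_p(X)$ fails to be \US\ for every uncountable separable metrizable $X$ \cite[Question 5.17]{DKM}. The next theorem gives the exact answer.

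\begin{thm}\label{gamma}
For a separable metrizable space $X$, the space $C_p(X)$ is \US\ if and only if $X$ is a $\gamma$-set.
\end{thm}

Under Martin's Axiom there are $\gamma$-sets of reals of cardinality $\cc$ \cite{GM}, and then the answer to the question is negative. By Theorem \ref{iia}, it is positive under \IIA.

The ``only if'' part of Theorem \ref{gamma} is \cite[Corollary 5.15]{DKM}. For the converse, call a space \emph{strictly Fr\'echet--Urysohn} if, whenever $x\in\bigcap_m\overline{A_m}$, there are points $a_m\in A_m$ converging to $x$. Gerlits and Nagy \cite{GN} proved that $C_p(X)$ has this property if $X$ is a $\gamma$-set. As $C_p(X)$ is separable for separable metrizable $X$, it remains to prove

\begin{prp}
Every separable, strictly Fr\'echet--Urysohn, locally convex space $E$ is \US.
\end{prp}
\begin{proof}
We may assume that $E\ne\{0\}$. Let $D,D'$ be countable dense sets, and let $H$ be the additive subgroup they generate. Being countable, $H$ is zero-dimensional. List the dense sets $D'-z$ and $z-D$, $z\in H$, as $(A_m)$, each of them infinitely often. Applying the hypothesis to the sets $2^m(A_m\setminus\{0\})$, we get nonzero $a_m\in A_m$ with $2^ma_m\to0$. Then $\sum_mp(a_m)<\infty$ for every continuous seminorm $p$.

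We construct homeomorphisms $h_k$ of $H$ which are locally translations, and increasing finite sets $F_k\subseteq D'\cap h_k[D]$. We start with the identity and $F_0=\emptyset$. At step $k$ we are given a point $y\in H\setminus F_k$ which belongs to $h_k[D]$ or to $D'$. Let $O\subseteq H\setminus F_k$ be an open neighborhood of $y$ on which $h_k^{-1}$ is a translation. We can find an index $m_k$, larger than those used before, and points $x\in O\cap h_k[D]$ and $x'\in O\cap D'$ such that
$$x'=x+a_{m_k}\quad\text{and}\quad y\in\{x,x'\}.$$
Indeed, if $y\in h_k[D]$, take $x=y$ and a sufficiently late $a_{m_k}\in D'-y$. If $y\in D'$, take $x'=y$ and a sufficiently late $a_{m_k}\in h_k^{-1}(y)-D$.

Choose a clopen neighborhood $W$ of $x$ in $H$ such that $W$ and $W+a_{m_k}$ are disjoint subsets of $O$. Let $\theta$ exchange these two sets by the translations by $\pm a_{m_k}$, and fix the other points. Put $h_{k+1}=\theta h_k$ and $F_{k+1}=F_k\cup\{x'\}$. Both $h_{k+1}-h_k$ and $h_{k+1}^{-1}-h_k^{-1}$ take values in $\{0,\pm a_{m_k}\}$, and no later step moves a point of $F_{k+1}$.

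We choose the points $y$ alternately, so that for every $d\in D$ some $h_k(d)$ lies in $F_k$, and every point of $D'$ lies in some $F_k$. Then $(h_k)$ is eventually constant at each point of $D$, and $(h_k^{-1})$ is eventually constant at each point of $D'$. The limits are mutually inverse bijections between $D$ and $D'$. They are continuous, since the convergence is uniform with respect to each continuous seminorm.
\end{proof}

Under \IIA, a space $X$ with $C_p(X)$ \CDH\ must be countable, and we finish with that case. Recall that a free filter on $\omega$ is a \emph{$P$-filter} if, for any countably many of its members, it has a member almost contained in each of them. Meagerness of a filter refers to the topology of $2^\omega$. Marciszewski \cite{Ma} proved the analogue of the next theorem for hereditarily Baire spaces $C_p(X)$.

\begin{thm}\label{pfilter}
There is a nondiscrete countable space $X$ such that $C_p(X)$ is \CDH\ if and only if there is a nonmeager $P$-filter.
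\end{thm}
\begin{proof}
The ``if'' part is due to Hern\'andez-Guti\'errez \cite[Theorem 1.2]{HG}. Conversely, let $X$ be such a space, with underlying set $\omega$. The closed discrete subsets of $X$ form a proper ideal $\mathcal I$. We show that its dual filter is as required.

The space $C_p(X)$ is Baire by \cite[Corollary 3.4]{DKM}. Hence every sequence of pairwise disjoint finite subsets of $X$ has a subsequence whose union is closed and discrete \cite[Theorem 6.4.3]{vM}. By Talagrand's characterization \cite{Ta}, this says that the dual filter is nonmeager.

Let $A_0\subseteq A_1\subseteq\cdots$ be in $\mathcal I$. We claim that each $x\in X$ has a neighborhood $V_x$ which has finite intersection with every $A_n$. Take a base $(B_n)$ of $C_p(X)$ in which $B_n$ is nonempty and restricts only the values on a finite set $F_n\ni x$. By the Tietze theorem, there is $d_n\in B_n$ which is equal to $d_n(x)+1$ on $A_n\setminus F_n$. The set $D=\{d_n:n\in\omega\}$ is dense. Some countable dense subset of $C_p(X)$ meets a copy of the Cantor set densely. Since $C_p(X)$ is \CDH, there is a copy $K$ of the Cantor set with $D\cap K$ dense in $K$.

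Put $O_{-2}=O_{-1}=K$. We choose increasing sequences $(n_k)$, $(l_k)$ and clopen subsets $O_k$ of $K$ so that
\begin{itemize}
\item $d_{n_k}\in O_k\subseteq O_{k-2}$ and $F_{n_k}\subseteq[0,l_k)$;
\item $|f-d_{n_k}|<1/4$ on $[0,l_{k+1})$, for every $f\in O_k$.
\end{itemize}
The choices are made in the order $n_0,l_0,n_1,l_1,O_0,n_2,l_2,O_1,\dots$. Take $f_0\in\bigcap_kO_{2k}$ and $f_1\in\bigcap_kO_{2k+1}$, and let
$$V_x=\{y\in X:f_0(y)-f_0(x)<1/2\ \text{ and }\ f_1(y)-f_1(x)<1/2\}.$$
This neighborhood of $x$ misses every set $A_{n_k}\cap[l_k,l_{k+1})$, which proves the claim.

The set $A=\bigcup_n\bigl(A_n\setminus\bigcup_{x<n}V_x\bigr)$ almost contains each $A_n$. It has finite intersection with each $V_x$, so $A\in\mathcal I$. Thus the dual filter is a $P$-filter.
\end{proof}

\end{document}
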